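\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\VV}{\mathbf V}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[No-slip flows in domains pinched at the axis]{On the axisymmetric Navier--Stokes flow with arbitrary swirl in no-slip domains pinched at the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
(A) We consider the axially symmetric Navier--Stokes equations (ASNS) with the no-slip boundary condition, in domains that reach the axis only through gaps of thickness $O(r^{3/2})$. An example is the fluid around a ball that touches two parallel plates. We prove that every axisymmetric $H^1$ initial velocity and every axisymmetric force in $L^2_{tx}$ give a unique global strong solution. No component of the data has to be small, and $rv_\theta$ need not be bounded. The proof does not use the vorticity equation. It rests on three steps.
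\begin{itemize}
\item[(1)] An explicit multiplier applies a radial weight to the velocity and preserves both incompressibility and the boundary condition.
\item[(2)] A weighted estimate for the dissipation is closed together with a weighted half derivative in time.
\item[(3)] The kinetic energy is shown not to concentrate at the axis, which settles the critical thickness $r^{3/2}$.
\end{itemize}

(B) The estimates persist when the contact is opened. For data of any prescribed size, we obtain global strong solutions in smooth domains that contain short segments of the axis. We also treat a ball that spins at an arbitrary speed between two plates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and related works}
Write $x=(x',x_3)\in\R^2\times\R$ and $r=|x'|$, and let $D$ be a domain invariant under rotations about the $x_3$ axis. We study the problem
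\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_t v+(v\cdot\na)v-\Delta v+\na P=f,\quad \dv v=0 &&\text{in } D\times(0,\infty),\\
&v=0 &&\text{on }\p D\times(0,\infty),\\
&v(\cdot,0)=v_0 &&\text{in } D,
\end{aligned}\right.
\end{equation}
in the axisymmetric class. This means that the components of $v=v_re_r+v_\theta e_\theta+v_3e_3$ and of $f$ do not depend on the azimuthal angle $\theta$.

In $\R^3$, axisymmetric flows without swirl are globally regular \cite{La68,UY}. When $v_\theta\neq0$ the question is open. Regularity is known under the bound $|v|\le C/r$ \cite{CSTY,KNSS}, or if $\Gamma=rv_\theta$ decays at the axis. The required decay has been lowered from a power of $r$ \cite{CFZ} to $|\ln r|^{-k}$, with $k=2$ in \cite{LZ}, $k=3/2$ in \cite{We}, $k=5/4$ in \cite{Pa} and $k=1/4$ in \cite{LLZ}. These are conditions on the solution, and they are not known to hold a priori.

Unconditional results with swirl have come from restricting the domain. If $D$ has positive distance from the axis, the problem is essentially planar; see Ladyzhenskaya \cite{La69}, and Abe and Seregin \cite{AS} for the exterior of a cylinder. Zhang \cite{Zh} first treated a domain touching the axis. His domain is a staircase cusp of thickness comparable to $r^\beta$, $1<\beta\le1.1$, and it carries the Navier slip condition. The exterior of a cone was then studied under the Navier--Hodge--Lions condition in \cite{LPYZZZ}, and under the total-slip condition by Li, Yang and Zhang \cite{LYZ}. Both cone theorems assume that $\sup|\Gamma|$ is small initially.

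In these three works the slip condition supplies boundary values for $\omega_\theta/r$, or for a modification of it, where $\omega=\operatorname{curl}v$. The standard condition for a viscous fluid is $v=0$ on the wall, and it supplies no such values. Already for flows without swirl, we know of no global regularity theorem for arbitrary data in a no-slip domain whose closure meets the axis. We prove such a theorem, with arbitrary swirl, for the following domains.

\begin{defn}\label{def:D}
Let $\delta\in[0,1]$ and $s=(r^2+\delta^2)^{1/2}$. A rotationally invariant domain $D\subset\{|x_3|<L\}$ is \emph{$\delta$-pinched} if the following hold.
\begin{itemize}
\item[(D1)] For some $r_0\in(0,1]$, the set $D\cap\{r<2r_0\}$ is a disjoint union of finitely many \emph{gaps}
\[
G=\{r<2r_0,\ s>0,\ a(x')<x_3<a(x')+h(x')\},
\]
where $a$ and $h>0$ are radial $C^2$ functions on $\{r<2r_0,\ s>0\}$.
\item[(D2)] There are constants $\kappa,K$ and a bounded nondecreasing function $\Psi$ with $\Psi(0+)=0$ such that, for each gap,
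\[
h\le\kappa s^{3/2},\qquad |\na a|+h|\na^2a|\le K,\qquad |\na h|+h|\na^2h|\le\Psi(s).
\]
\item[(D3)] For each $r_1>0$, the domain is uniformly of class $C^2$ along $\p D\cap\{r>r_1\}$.
\end{itemize}
We say that $D$ is \emph{pinched} if it is $0$-pinched. In that case $s=r$.
\end{defn}

The cusps $|x_3|<r^\beta$ with $\beta\ge3/2$, closed off smoothly, are pinched. So is a smooth container with a smooth solid of revolution inside it that touches the container exactly at its two poles. A model family is the unit ball between two plates,
\begin{equation}\label{Deps}
D_\epsilon=\{x:\ |x|>1,\ |x_3|<1+\epsilon\},\qquad 0\le\epsilon\le1 .
\end{equation}
Its two gaps have thickness $h=\epsilon+1-\sqrt{1-r^2}\le\epsilon+r^2$. Hence $D_\epsilon$ is $\sqrt\epsilon$-pinched, with all the bounds in Definition \ref{def:D} independent of $\epsilon$.

Let $\HH$ and $\VV$ be the closures in $L^2(D)$ and $H^1(D)$ of the smooth, compactly supported, axisymmetric, divergence-free fields. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(D)$, and $L^2_{tx}=L^2(D\times(0,\infty))$.

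\begin{defn}
A \emph{strong solution} on $[0,T]$ is a field
\[
v\in C([0,T];\VV)\cap L^2(0,T;H^2(D))\cap H^1(0,T;\HH)
\]
that satisfies \eqref{NS} with $\na P\in L^2(D\times(0,T))$.
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $D$ be pinched, let $v_0\in\VV$, and let $f\in L^2_{tx}$ be axisymmetric. Then \eqref{NS} has a strong solution on $[0,T]$ for every $T>0$, and
\begin{equation}\label{main-est}
\sup_{t\ge0}\|\na v(t)\|^2+\int_0^\infty\big(\|\na^2v\|^2+\|\p_tv\|^2+\|\na P\|^2\big)\,dt\le C,
\end{equation}
where $C$ depends only on $D$, $\|\na v_0\|$ and $\|f\|_{L^2_{tx}}$. Moreover:
\begin{itemize}
\item[(i)] Every Leray--Hopf solution with the same data, axisymmetric or not, equals $v$.
\item[(ii)] If $f=0$ and $v_0\in\VV\cap H^2(D)$, then $v$ is bounded on $D\times[0,\infty)$, and $|v|\le C_0\sqrt h$ in the gaps for $r<r_0$. Here $C_0$ depends only on $D$ and $\|v_0\|_{H^2}$.
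\item[(iii)] Every axisymmetric Leray--Hopf solution with data in $\HH$ that satisfies the energy inequality from almost every initial time is strong on $[\tau,T]$ for all $0<\tau<T$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{LYZ}, a problem is said to have \emph{controlled regularity} if for given data some force in $L^2_{tx}$, supported off the axis, keeps the solution strong. In a pinched no-slip domain every axisymmetric force in $L^2_{tx}$ does so.
\end{rem}

\begin{rem}
We do not settle the question raised in \cite{LYZ} of removing the smallness of $\Gamma$ on the cone itself. Theorem \ref{thm:main} does not contain the results of \cite{Zh,LPYZZZ,LYZ}, which concern thicker domains with slip. We also do not know whether it remains true for no-slip cusps of order $\beta<3/2$.
\end{rem}

The theorem does not depend on the boundary being singular. For $\epsilon>0$ the domain $D_\epsilon$ is smooth and contains two segments of the axis.

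\begin{thm}\label{thm:gap}
For every $M>0$ there is $\epsilon_0>0$ with the following property. Suppose that $0\le\epsilon\le\epsilon_0$, that $D=D_\epsilon$, and that $v_0\in\VV$ and the axisymmetric force $f$ satisfy $\|\na v_0\|+\|f\|_{L^2_{tx}}\le M$. Then \eqref{NS} has a unique global strong solution, and \eqref{main-est} holds with $C$ depending only on $M$.
\end{thm}

This is related to the thin domain theory of Raugel and Sell \cite{RS}. Here the fluid region is thin only near two points, and it keeps a fixed size elsewhere as $\epsilon\to0$.

Swirl can also be driven by the boundary. On $D_0$, fix an axisymmetric function $\zeta$, smooth up to the boundary where $r>0$ and zero for $r\ge2$, that equals $1$ on the sphere and $0$ on the plates. We take $\zeta=(1-|x_3|)/h$ for $r<1/4$. For $\Lambda\in\R$ put $U=\Lambda r\zeta e_\theta$.

\begin{cor}\label{cor:spin}
Let the ball in $D_0$ rotate about the axis with any angular velocity $\Lambda$, and let the plates be at rest. Thus $f=0$ and the boundary condition is $v=U$ on $\p D_0$. For every $v_0\in U+\VV$ there is a unique global solution $v$ such that $v-U$ has the regularity of a strong solution on every $[0,T]$.
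\end{cor}

\subsection{Difficulties and strategies}
Near the circle of radius $r$, an axisymmetric flow of energy $E$ resembles a planar flow of energy $E/r$. The planar theory therefore gives constants that blow up as $r\to0$. We show that it suffices to bound
\begin{equation}\label{goal}
\iint\frac{|\na v|^2}{r^2}\,dx\,dt,
\end{equation}
which is two powers of $r$ beyond the energy inequality.

The exponent $3/2$ is suggested by a heuristic computation. An eddy of cross-section $h\times h$ and energy $E$, located at radius $r$, has speed about $h^{-1}\sqrt{E/r}$ and viscous lifetime $h^2$. It travels a distance $h\sqrt{E/r}$. If $h\ll r^{3/2}$ this is much less than $r$, so the eddy dies before it reaches the axis. This is an effect of Saint-Venant type, as in the work of Ladyzhenskaya and Solonnikov \cite{LS} on steady flows in channels.

To prove a bound for \eqref{goal}, we would like to test the equation with $wv$ for a weight $w\approx r^{-2}$. This field is not divergence free. However, the flux of $v_r$ through each vertical section of a gap is zero, a fact also used in \cite{Zh}. It allows us to correct $wv$ by an explicit vertical field $R_wv$ that vanishes on the walls.

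The main difficulty is the resulting term $\int(\p_tv,R_wv)\,dt$. It is not a time derivative, and the energy norms do not control it. Zelik \cite{Ze,AZ} met the same obstacle for planar flows in a strip and built a corrector from an auxiliary Stokes problem. We instead split the time derivative evenly between the two factors. The half derivative that appears is estimated by testing the equation with a Hilbert transform in time. This device is due to Kaplan \cite{Ka}; see also \cite{AEN}, and \cite{Li,SS} for fractional time derivatives in fluid equations. The half derivative carries a weight smaller by the factor $r^{1/2}$, which exactly compensates for the size of the planar norm. The two estimates then close if $E^{1/2}h/r^{3/2}$ is small.

For a smooth contact, $h=O(r^2)$, this smallness holds near the axis for every $E$. For $h\approx r^{3/2}$ it fails for large data, and at first we can only use a weight $r^{-2\gamma}$ with small $\gamma$. We combine this weaker bound with a locality property of the Stokes semigroup to show that the energy near the axis is uniformly small. The weight $r^{-2}$ then becomes admissible.

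Section \ref{sec:setup} introduces the multiplier. Section \ref{sec:pressure} contains the pressure estimates and Section \ref{sec:lady} the weighted interpolation inequalities. Section \ref{sec:energy} reduces regularity to \eqref{goal}. The weighted estimate is proved in Section \ref{sec:weighted}, and concentration is excluded in Section \ref{sec:conc}. The last three sections prove Theorem \ref{thm:main}, Theorem \ref{thm:gap} and Corollary \ref{cor:spin}.

\section{Setup on pinched domains}\label{sec:setup}

In Sections \ref{sec:setup}--\ref{sec:weighted}, $D$ is $\delta$-pinched. A constant is \emph{geometric} if it depends only on the bounds in Definition \ref{def:D}, and not on $\delta$. The letters $C,c$ denote positive geometric constants unless we say otherwise. We assume $\delta\le\delta_*$, where $\delta_*$ is a small geometric constant fixed in Lemma \ref{lem:stokes}.

\subsection{Local scale and cells}
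Put $\ell=h$ in the gaps where $r<r_0$, and $\ell=1$ in the rest of $D$. Then $\ell\le C\min\{s,1\}$. A \emph{vertical segment} is a connected component of the intersection of $D$ with a vertical line. If $\varpi\ge0$ is constant on vertical segments, the one-dimensional Poincar\'e inequality gives
\begin{equation}\label{poin}
\int_D\varpi\,\frac{|v|^2}{\ell^2}\le C\int_D\varpi|\na v|^2,\qquad v\in H^1_0(D).
\end{equation}

We cover $D$ by \emph{cells} $Q$, each contained in a larger cell $Q^*$. In a gap $G$, for $|y'|<r_0$, we take
\[
Q=G\cap\{|x'-y'|<c\,h(y')\},\qquad Q^*=G\cap\{|x'-y'|<2c\,h(y')\}.
\]
Elsewhere we take interior balls and boundary charts of a fixed small size. Since $h$ is Lipschitz, for small $c$ the function $\ell$ is comparable to a constant $\ell_Q$ on $Q^*$, and the cover can be chosen so that the $Q^*$ have bounded overlap. By (D2) and (D3), the rescaled cells $Q/\ell_Q$ and $Q^*/\ell_Q$ are uniformly Lipschitz, and the part of their boundary coming from $\p D$ is uniformly $C^2$. In particular, Sobolev inequalities hold on them with geometric constants.

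\subsection{A divergence-free multiplier}
Let $w\ge0$ be a bounded $C^2$ function on $D$ that is constant on $\{r\ge r_0\}$ and depends only on $r$ in each gap. Put
\[
\Theta_w=h|\na w|+h^2|\na^2w|
\]
in the gaps and $\Theta_w=0$ elsewhere. We call $w$ a \emph{weight} if $\Theta_w$ is also bounded. Define
\[
R_wv=-e_3\int_{a(x')}^{x_3}\na w(x')\cdot v(x',z)\,dz
\]
in the gaps, $R_wv=0$ elsewhere, and $T_wv=wv+R_wv$.

\begin{lemma}\label{lem:mult}
For every weight $w$, the operator $T_w$ is bounded on $\HH$ and on $\VV$, and $R_w$ maps $\VV$ into $H^1_0(D)$. On almost every vertical segment $I$,
\begin{align}
\|R_wv\|_{L^2(I)}&\le\Theta_w\|v\|_{L^2(I)},\label{R0}\\
|\na w|\,\|v\|_{L^2(I)}+\|\na R_wv\|_{L^2(I)}&\le C\Theta_w\|\na v\|_{L^2(I)}.\label{R1}
\end{align}
\end{lemma}

\begin{proof}
By density, assume that $v$ is smooth, compactly supported, axisymmetric and divergence free. Integrating $\dv v=0$ over the part of a gap inside a cylinder about the axis gives $\int_Iv_r\,dx_3=0$ on each vertical segment of the gap. Since $\na w\cdot v=w'(r)v_r$, the field $R_wv$ vanishes near both walls. It is thus a compactly supported $C^1$ field. Also $\dv R_wv=-\na w\cdot v$, so $T_wv$ is divergence free and lies in $\VV$.

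The Cauchy--Schwarz inequality on $I$ gives \eqref{R0}. Next, $|\p_3R_wv|\le|\na w||v|$, and for $j=1,2$,
\[
|\p_jR_wv|\le\int_I\big(|\na^2w||v|+|\na w||\na v|\big)\,dz .
\]
Together with $\|v\|_{L^2(I)}\le h\|\na v\|_{L^2(I)}$, this proves \eqref{R1}.
\end{proof}

Two consequences will be used repeatedly. For $v\in\VV$,
\begin{equation}\label{coer}
(\na v,\na T_wv)\ge\int_D(w-C\Theta_w)|\na v|^2,
\end{equation}
and
\begin{equation}\label{Tbound}
\|T_wv\|^2\le C\int_D(w+\Theta_w)^2\ell^2|\na v|^2 .
\end{equation}

\section{Estimates of the pressure}\label{sec:pressure}

Let $\PP$ be the Leray projection and let $A$ be the Stokes operator on $\HH$, that is, the self-adjoint operator of the form $(\na u,\na v)$ on $\VV$. By \eqref{poin}, $A\ge c$. Averaging over rotations shows that $Av=g$ implies $(\na v,\na\phi)=(g,\phi)$ for all divergence-free test fields $\phi$, symmetric or not.

We use two classical local estimates, rescaled to the cells. If $v\in H^1(Q^*)$ vanishes on $\p D$ and is a weak solution of $-\Delta v+\na P=g$, $\dv v=0$ in $Q^*$, then
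\begin{equation}\label{locS}
\|\na^2v\|_{L^2(Q)}\le C\big(\|g\|_{L^2(Q^*)}+\ell_Q^{-1}\|\na v\|_{L^2(Q^*)}+\ell_Q^{-2}\|v\|_{L^2(Q^*)}\big).
\end{equation}
This is the interior and boundary regularity of \cite[Chapter IV]{Ga}, with the $L^2$ norm of the pressure on $Q^*$ bounded by Ne\v cas' inequality. If $q\in H^1(Q^*)$ is a weak solution of $\Delta q=g$ with zero Neumann data on $\p D$, then \cite[Chapter 2]{Gr}
\begin{equation}\label{locN}
\|\na^2q\|_{L^2(Q)}\le C\big(\|g\|_{L^2(Q^*)}+\ell_Q^{-1}\|\na q\|_{L^2(Q^*)}\big).
\end{equation}

\begin{lemma}\label{lem:stokes}
The domain of $A$ is $\VV\cap H^2(D)$. For $v$ in this domain,
\begin{equation}\label{H2}
\|\na^2v\|+\|\ell^{-1}\na v\|+\|\na v\|_{L^6}+\|\ell^{-1/2}v\|_{L^\infty}\le C\|Av\| .
\end{equation}
For every axisymmetric field $\phi\in H^1_0(D)$,
\begin{equation}\label{PH1}
\|\na\PP\phi\|+\|\ell^{-1}\PP\phi\|\le C\|\na\phi\| .
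\end{equation}
\end{lemma}

\begin{proof}
Let $0<r_1\le r_0/2$, and let $\chi(s)$ be a smooth cut-off equal to $1$ for $s\le r_1$ and to $0$ for $s\ge2r_1$. For $\mu>0$ take the weight $w=\chi^2/(h^2+\mu^2)$. Then $w\ell^2\le1$, and (D2) gives
\[
\Theta_w\le C\Psi(2r_1)\,w+C(r_1)(1+\sqrt w)
\]
uniformly in $\mu$. By Young's inequality we can fix a geometric $r_1$ such that $\Theta_w\le c_0w+C$, with $c_0$ small enough for the absorptions below. Set $\delta_*=r_1/2$. On $\{s>r_1\}$ we then have $r>r_1/2$, so $\ell\ge c$ there by (D3).

Let $Av=g$, so that $\|\na v\|\le C\|g\|$. Testing with $T_wv$ and using \eqref{coer} and \eqref{Tbound},
\[
\int_Dw|\na v|^2\le C\|\na v\|^2+C\|g\|\Big(\int_D(w+1)|\na v|^2\Big)^{1/2}.
\]
Letting $\mu\to0$ gives $\|\ell^{-1}\na v\|\le C\|g\|$. By \eqref{poin}, also $\|\ell^{-2}v\|\le C\|g\|$. Summing the squares of \eqref{locS} bounds $\|\na^2v\|$, and the Sobolev inequalities on the cells bound the last two terms of \eqref{H2}. Conversely, if $v\in\VV\cap H^2$, then $Av=-\PP\Delta v$.

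Now let $u=\PP\phi$. Since $T_wu\in\HH$, we have $(u,T_wu)=(\phi,T_wu)$. By \eqref{R0} and \eqref{poin},
\[
\int_Dw|u|^2\le C\|u\|^2+C\|\na\phi\|\Big(\int_D(w+1)|u|^2\Big)^{1/2}.
\]
As $\|u\|\le\|\phi\|\le C\|\na\phi\|$, we obtain $\|\ell^{-1}u\|\le C\|\na\phi\|$. On each cell $\phi-u=\na q$, where $\Delta q=\dv\phi$ with zero Neumann data on $\p D$. Summing the squares of \eqref{locN} proves \eqref{PH1}.
\end{proof}

The field $\PP\phi$ does not vanish on the walls, so $(Au,\phi)$ is not bounded by $C\|\na u\|\|\na\phi\|$. The following substitute is needed only in Section \ref{sec:conc}.

\begin{lemma}\label{lem:layer}
Let $u\in\VV\cap H^2(D)$, let $\phi\in H^1_0(D)$ be axisymmetric, and let $0<\lambda\le1$. Then
\[
|(Au,\phi)|\le C\|\na\phi\|\big(\lambda^{-2/3}\|\na u\|+\lambda^{1/3}\|Au\|\big).
\]
\end{lemma}

\begin{proof}
Let $d$ be the distance to $\p D$ and put $\psi=\PP\phi$. The set $Q\cap\{d<\lambda\}$ has measure at most $C\lambda\ell_Q^2$. The H\"older and Sobolev inequalities give
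\[
\int_{Q\cap\{d<\lambda\}}|\psi|^2\le C\lambda^{2/3}\int_Q\big(|\na\psi|^2+\ell^{-2}|\psi|^2\big).
\]
Hence $\|\psi\|_{L^2(d<\lambda)}\le C\lambda^{1/3}\|\na\phi\|$ by \eqref{PH1}. With $\chi=\min\{1,d/\lambda\}$ we have $\chi\psi\in H^1_0(D)$ and $\|\na(\chi\psi)\|\le C\lambda^{-2/3}\|\na\phi\|$. The lemma follows from \eqref{H2} and
\[
(Au,\phi)=-(\Delta u,\psi)=(\na u,\na(\chi\psi))-(\Delta u,(1-\chi)\psi).\qedhere
\]
\end{proof}

\section{Weighted Ladyzhenskaya inequalities}\label{sec:lady}

For $v\in\VV$ and $0<\rho\le1$, define
\[
e(v)=\|v\|^2+\delta^2\|\na v\|^2,\qquad
e_\rho(v)=\int_D\min\Big\{1,\frac\rho s\Big\}|v|^2+\delta^2\|\na v\|^2\le e(v).
\]

\begin{lemma}\label{lem:lady}
Let $w=w(s)>0$ satisfy $w(s)\le64\,w(s')$ whenever $1/4\le s'/s\le4$. For $v\in\VV$,
\begin{align}
\int_Dw\min\{s,\rho\}|v|^4&\le Ce_\rho(v)\int_Dw|\na v|^2,\label{L4}\\
\int_D|v|^6&\le Ce(v)\,\|\na v\|^2\,\|s^{-1}\na v\|^2.\label{L6}
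\end{align}
\end{lemma}

\begin{proof}
For dyadic $\lambda$ let $S=D\cap\{\lambda\le s<2\lambda\}$ and $S^*=D\cap\{\lambda/2<s<4\lambda\}$. Put
\[
N=\|\na v\|_{L^2(S^*)},\qquad e_S=\|v\|^2_{L^2(S^*)}+\delta^2N^2 .
\]
We claim that
\begin{equation}\label{shell}
\int_S|v|^4\le C\lambda^{-1}e_SN^2,\qquad\int_S|v|^6\le C\lambda^{-2}e_SN^4 .
\end{equation}
Let $g=\chi(s)|v|$, extended by zero, where $\chi=1$ on $[\lambda,2\lambda]$, $\chi$ is supported in $(\lambda/2,4\lambda)$, and $|\chi'|\le C/\lambda$. Since $\ell\le Cs$, inequality \eqref{poin} gives $\|g\|\le C\lambda N$ and $\|\na g\|\le CN$.

If $\lambda\ge4\delta$, then $r$ is comparable to $\lambda$ on $S^*$. We regard $g$ as a function of $(r,x_3)$ and apply the planar inequalities
\[
\|g\|_4^4\le C\|g\|_2^2\|\na g\|_2^2,\qquad\|g\|_6^6\le C\|g\|_2^2\|\na g\|_2^4 .
\]
Restoring the measure $r\,dr\,dx_3$ gives \eqref{shell}. If $\lambda<4\delta$, the three-dimensional inequalities give $\int g^4\le C\|g\|\|\na g\|^3\le C\lambda N^4$ and $\int g^6\le CN^6$. These also imply \eqref{shell}.

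Finally, $\lambda^{-1}\min\{\lambda,\rho\}e_S\le Ce_\rho(v)$. Summing \eqref{shell} over $\lambda$ proves both inequalities.
\end{proof}

\section{Local solutions and fundamental energy estimates}\label{sec:energy}

Let $M\ge\|\na v_0\|+\|f\|_{L^2_{tx}}$. By \eqref{H2} and the Sobolev inequality,
\begin{equation}\label{bil}
\|(u\cdot\na)v\|\le\|u\|_{L^6}\|\na v\|_{L^3}\le C\|\na u\|\,\|\na v\|^{1/2}\|Av\|^{1/2}.
\end{equation}
Thus the nonlinear term is a bilinear map of norm at most $CT^{1/4}$ from $C([0,T];\VV)\cap L^2(0,T;H^2)$ to $L^2(D\times(0,T))$. Maximal regularity for the self-adjoint operator $A$ and the contraction principle give a time $\tau=\tau(M)\in(0,1]$ and a unique strong solution on $[0,\tau]$, with
\begin{equation}\label{local}
\sup_{[0,\tau]}\|\na v\|^2+\int_0^\tau\|Av\|^2\,dt\le CM^2 .
\end{equation}
The pressure is given by $\na P=(I-\PP)(f+\Delta v-(v\cdot\na)v)$. The solution extends to a maximal interval $[0,T^*)$, and $\|\na v(t)\|\to\infty$ as $t\to T^*$ if $T^*<\infty$. Testing with $v$ gives
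\begin{equation}\label{energy}
\|v(t)\|^2+\int_0^t\|\na v\|^2\,dt'\le\E:=CM^2,\qquad 0\le t<T^*.
\end{equation}
From now on $\tau$ and $\E$ have these meanings. We may assume $\|f\|^2_{L^2_{tx}}\le\E$.

\begin{lemma}\label{lem:crit}
Let $\tau\le T<T^*$. If $\sup_{[0,T]}e(v)\le N$ and $\int_\tau^T\|s^{-1}\na v\|^2dt\le N$, then
\[
\sup_{[0,T]}\|\na v\|^2+\int_0^T\|Av\|^2\,dt\le CM^2e^{CN^2}.
\]
\end{lemma}

\begin{proof}
For almost every $t$, the field $v(t)$ is bounded by \eqref{H2}, so $|v|^2v\in H^1_0(D)$. Integration by parts gives
\[
\int_D|v|^2|\na v|^2\le-\int_D|v|^2v\cdot\Delta v\le C\|v\|_{L^6}^3\|Av\| .
\]
Test the equation with $Av$ and apply Young's inequality and \eqref{L6}. This yields
\[
\frac d{dt}\|\na v\|^2+\|Av\|^2\le Ce(v)\|s^{-1}\na v\|^2\|\na v\|^2+C\|f\|^2 .
\]
We conclude by \eqref{local} and Gr\"onwall's inequality on $[\tau,T]$.
\end{proof}

\section{The weighted dissipation estimate}\label{sec:weighted}

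The Hilbert transform needs the whole time axis. For $\tau\le T<T^*$ we therefore continue the solution by the Stokes flow:
\[
v^T(t)=v(t)\quad(0\le t\le T),\qquad v^T(t)=e^{-(t-T)A}v(T)\quad(t>T).
\]
Let $\kappa_\rho\le\kappa$ be the supremum of $h/s^{3/2}$ over the part of the gaps where $s\le3\rho$. It is taken to be zero if this part is empty.

\begin{prop}\label{prop:key}
There are geometric constants $\rho_*,c_*>0$ with the following property. Let $0<\rho\le\rho_*$, $0<\gamma\le1$ and $\tau\le T<T^*$. If
\begin{equation}\label{small}
\gamma^2\kappa_\rho^2\,\sup_{[0,T]}e_\rho(v)\le c_*,
\end{equation}
then
\begin{equation}\label{key}
\int_\tau^\infty\!\!\int_D\frac{|\na v^T|^2}{s^{2\gamma}}\,dx\,dt\le\frac{C\E}{\rho^2\tau}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Two weights.}
Assume $3\rho_*\le r_0$. Choose a smooth function $\sigma(s)$ with
\[
\sigma=s\ \text{ for } s\le\rho,\qquad\sigma=2\rho\ \text{ for } s\ge3\rho,\qquad 0\le\sigma'\le1,\qquad|\sigma''|\le C/\rho .
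\]
Then $\sigma\le s$ and $\min\{s,\rho\}\le\sigma\le2\min\{s,\rho\}$. For $\mu>0$ put
\[
w=(\sigma^2+\mu^2)^{-\gamma},\qquad m=\sigma^{1/2}w .
\]
For $j=1,2$ we have $|\na^jw|\le C\gamma w\sigma^{-j}$ and $|\na^jm|\le Cm\sigma^{-j}$. These derivatives vanish unless $s\le3\rho$, and there $h/\sigma\le C\kappa_\rho\sigma^{1/2}\le C\sqrt\rho$. Hence $w$ and $m$ are weights, and
\begin{equation}\label{theta}
\Theta_w\le C\gamma\kappa_\rho m,\qquad m\le C\sqrt\rho\,w,\qquad\Theta_m\le C\sqrt\rho\,m .
\end{equation}
Also $w\ell^2\le C\rho^{-2}$, because $\ell\le C\min\{s,1\}$. All constants are independent of $\mu$.

Let $\eta(t)$ be $0$ for $t\le0$, $t/\tau$ on $[0,\tau]$, and $1$ afterwards. Set $u=\eta v^T$. Since $A\ge c$, we have $u\in L^2(\R;\VV)\cap H^1(\R;\HH)$. For every $\phi\in L^2(\R;\VV)$,
\begin{equation}\label{weak}
\int_\R\big[(\p_tu,\phi)+(\na u,\na\phi)\big]dt+\int_0^T((v\cdot\na)u,\phi)\,dt=\int_0^T(g,\phi)\,dt,
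\end{equation}
where $g=\eta f+\eta'v$. By \eqref{energy}, $F^2:=\int_0^T\|g\|^2dt\le C\E/\tau$.

Let $\hat u(x,\xi)$ be the unitary Fourier transform of $u$ in time, and define the finite quantities
\[
X^2=\int_\R\!\int_Dw|\na u|^2dx\,dt,\qquad
Y^2=\int_\R\!\int_Dm|\xi||\hat u|^2dx\,d\xi,
\]
\[
Z^2=\int_0^T\!\!\int_Dw\sigma|v|^2|u|^2dx\,dt .
\]
Write $\bar e=\sup_{[0,T]}e_\rho(v)$. Multiplying \eqref{L4} by $\eta^2$ and integrating gives
\begin{equation}\label{Z}
Z\le C\sqrt{\bar e}\,X .
\end{equation}

\textbf{Step 2: Estimate of $X$.}
Take $\phi=T_wu$ in \eqref{weak}. We have $\int_\R(\p_tu,wu)\,dt=0$. The operator $R_w$ acts only in $x$, so Plancherel's theorem, \eqref{R0} and \eqref{theta} give
\[
\Big|\int_\R(\p_tu,R_wu)\,dt\Big|\le\int_\R\!\int_D\Theta_w|\xi||\hat u|^2dx\,d\xi\le C\gamma\kappa_\rho Y^2 .
\]
By \eqref{coer} and \eqref{theta}, the viscous term is at least $X^2/2$ if $\rho_*$ is small.

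For the nonlinear term, integration by parts gives
\[
((v\cdot\na)u,T_wu)=-\frac12\int_D|u|^2\,v\cdot\na w-\int_Du\cdot(v\cdot\na)R_wu .
\]
By the Cauchy--Schwarz inequality and \eqref{R1}, its time integral is at most
\[
CZ\Big(\int_0^T\!\!\int_D\frac{\Theta_w^2}{w\sigma}|\na u|^2\Big)^{1/2}\le C\gamma\kappa_\rho ZX
\]
in absolute value. Here we used $m^2/(w\sigma)=w$. By \eqref{Tbound}, the force term is at most $C\rho^{-1}FX$. With \eqref{Z} we obtain
\begin{equation}\label{X}
X^2\le C\gamma\kappa_\rho\big(Y^2+\sqrt{\bar e}\,X^2\big)+C\rho^{-1}FX .
\end{equation}

\textbf{Step 3: Estimate of $Y$.}
Let $\tilde u$ be the Hilbert transform of $u$ in time, with Fourier transform $i\operatorname{sgn}(\xi)\hat u$. It is real valued, it lies in $L^2(\R;\VV)$, and $\iint w|\na\tilde u|^2=X^2$. Take $\phi=T_m\tilde u$ in \eqref{weak}. By Plancherel's theorem, \eqref{R0} and \eqref{theta},
\[
\int_\R(\p_tu,m\tilde u)\,dt=Y^2,\qquad\Big|\int_\R(\p_tu,R_m\tilde u)\,dt\Big|\le C\sqrt\rho\,Y^2\le\frac12Y^2
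\]
if $\rho_*$ is small. On each vertical segment, \eqref{R1} gives
\[
\|\na T_m\tilde u\|_{L^2(I)}\le Cm\|\na\tilde u\|_{L^2(I)} .
\]
So the viscous term is at most $C\sqrt\rho\,X^2$ in absolute value. After integration by parts, the nonlinear term is at most
\[
\int_0^T\!\!\int_D|v||u||\na T_m\tilde u|\le CZ\Big(\int_\R\!\int_D\frac{m^2}{w\sigma}|\na\tilde u|^2\Big)^{1/2}=CZX .
\]
The force term is again at most $C\rho^{-1}FX$. Therefore
\begin{equation}\label{Y}
Y^2\le C\big(\sqrt\rho+\sqrt{\bar e}\,\big)X^2+C\rho^{-1}FX .
\end{equation}

\textbf{Step 4: Conclusion.}
Insert \eqref{Y} into \eqref{X} and use $\gamma\kappa_\rho\le\kappa$. We find
\[
X^2\le C\big(\sqrt\rho+\gamma\kappa_\rho\sqrt{\bar e}\,\big)X^2+C\rho^{-1}FX .
\]
For small $\rho_*$ and $c_*$, the first term on the right is absorbed by \eqref{small}. Thus $X\le C\rho^{-1}F$. Letting $\mu\to0$ and using $\sigma\le s$ proves \eqref{key}.
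\end{proof}

\section{Non-concentration of energy at the axis}\label{sec:conc}

In this section $\delta=0$. We first show that a Stokes flow that starts very close to the axis also dissipates close to the axis.

\begin{lemma}\label{lem:local}
Let $0<4\nu\le\rho\le r_0$. If $g\in\HH$ is supported in $\{r\le2\nu\}$, then
\[
\int_0^\infty\!\!\int_{D\cap\{r>\rho\}}|\na e^{-tA}g|^2\,dx\,dt\le C_\rho\,\nu^{1/2}\|g\|^2,
\]
where $C_\rho$ depends only on $D$ and $\rho$.
\end{lemma}

\begin{proof}
Assume $\|g\|=1$, and put $u=e^{-tA}g$ and $b=\nu^{3/2}$. By \eqref{poin} and (D2), $|(g,\phi)|\le Cb\|\na\phi\|$ for all $\phi\in\VV$. That is, $\|A^{-1/2}g\|\le Cb$. The spectral theorem gives
\begin{equation}\label{spec}
\|u(t)\|+t^{1/2}\|\na u(t)\|+t\|Au(t)\|\le C\min\{1,bt^{-1/2}\}.
\end{equation}

Take a smooth weight $w(r)$ that is $0$ for $r\le\rho/2$ and $1$ for $r\ge\rho$. In a gap, $R_wu=-w'(r)Be_3$, where $B=\int_a^{x_3}u_r\,dz$. Incompressibility gives $\p_3B=u_r$ and $\p_rB=-u_3-B/r$. Hence
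\[
\|\na R_wu\|\le C_\rho\|u\| .
\]
Testing $\p_tu+Au=0$ with $T_wu$, we obtain
\[
\frac12\frac d{dt}\int_Dw|u|^2+\int_Dw|\na u|^2\le|(Au,R_wu)|+C_\rho\|u\|\|\na u\| .
\]
Apply Lemma \ref{lem:layer} with $\phi=R_wu$ and $\lambda=\min\{1,\sqrt t\}$, and then use \eqref{spec}. The right side is at most
\[
C_\rho\big(t^{-5/6}+t^{-1/2}\big)\min\{1,b^2/t\}.
\]
Its integral over $(0,\infty)$ is at most $C_\rho b^{1/3}=C_\rho\nu^{1/2}$. Since $wg=0$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:conc}
For every $\varepsilon>0$ there is $\nu>0$, depending only on $D$, $M$ and $\varepsilon$, such that
\[
\sup_{0\le T<T^*}\int_{D\cap\{r<\nu\}}|v(x,T)|^2\,dx\le\varepsilon .
\]
\end{prop}

\begin{proof}
For $T\le\tau$ the integral is at most $CM^2\nu^3$, by \eqref{poin} and \eqref{local}. So let $\tau\le T<T^*$.

Choose $\gamma\in(0,1]$ with $\gamma^2\kappa^2\E\le c_*$. By \eqref{energy}, Proposition \ref{prop:key} applies with $\rho=\rho_*$. We keep only the part of \eqref{key} after time $T$:
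\begin{equation}\label{tail}
\int_0^\infty\!\!\int_Dr^{-2\gamma}|\na e^{-tA}v(T)|^2\,dx\,dt\le C_1 .
\end{equation}
Here $C_1$ and $\gamma$ depend only on $D$ and $M$.

Let $0<4\nu\le\rho\le r_0$. Take a smooth cut-off $\chi(r)$ that is $1$ for $r\le\nu$ and $0$ for $r\ge2\nu$, with $|\na^j\chi|\le C\nu^{-j}$ for $j=1,2$. Then $\Theta_\chi\le C\sqrt\nu$. The field $g=T_\chi v(T)$ lies in $\HH$ and is supported in $\{r\le2\nu\}$. By \eqref{R0},
\[
\|g\|^2\le C\E,\qquad\int_{D\cap\{r<\nu\}}|v(T)|^2\le(v(T),g)+C\sqrt\nu\,\E .
\]
The spectral theorem gives
\[
(v(T),g)=2\int_0^\infty\big(\na e^{-tA}v(T),\na e^{-tA}g\big)\,dt .
\]
We split the spatial integral at $r=\rho$. Inside, we use \eqref{tail} and $\int_0^\infty\|\na e^{-tA}g\|^2dt=\|g\|^2/2$. Outside, we use the same identity for $v(T)$ and Lemma \ref{lem:local}. The result is
\[
(v(T),g)\le C\rho^\gamma\sqrt{C_1\E}+C_\rho\nu^{1/4}\E .
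\]
Choose first $\rho$ and then $\nu$ small.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\textbf{Step 1: Global existence.}
Here $\delta=0$. For all $\nu,\rho\in(0,1]$,
\[
e_\rho(v(t))\le\int_{D\cap\{r<\nu\}}|v(t)|^2+\frac\rho\nu\,\E .
\]
By Proposition \ref{prop:conc}, we can choose $\nu$ and then $\rho\le\rho_*$, depending only on $D$ and $M$, such that $\kappa^2e_\rho(v(t))\le c_*$ for all $t<T^*$. Proposition \ref{prop:key} with $\gamma=1$ now gives
\[
\int_\tau^{T^*}\|r^{-1}\na v\|^2\,dt\le\frac{C\E}{\rho^2\tau}.
\]
Since $e(v)\le\E$, Lemma \ref{lem:crit} bounds $\sup\|\na v\|^2+\int\|Av\|^2dt$ on $[0,T^*)$ in terms of $D$ and $M$. Hence $T^*=\infty$.

By \eqref{bil} and \eqref{energy}, the term $(v\cdot\na)v$ is bounded in $L^2_{tx}$. The equation and \eqref{H2} then give \eqref{main-est}.

\textbf{Step 2: Uniqueness and weak solutions.}
Serrin's uniqueness theorem holds in an arbitrary domain \cite[Theorem V.1.5.1]{So}. It states that a weak solution in $L^4(0,T;L^6)$ coincides with every weak solution that has the same data and satisfies the energy inequality. Since $v\in L^\infty(0,\infty;L^6)$, this proves (i).

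For (iii), there are arbitrarily small times $t_0>0$ at which the weak solution lies in $\VV$ and from which it satisfies the energy inequality. Apply Step 1 and (i) with initial time $t_0$.

\textbf{Step 3: Boundedness.}
Let $f=0$ and $v_0\in\VV\cap H^2$. In this step $C_0$ depends on $D$ and $\|v_0\|_{H^2}$. Let $\tilde v$ be any strong solution with force $\tilde f$, and put $y=\tilde v-v$. The inequality $\|y\|_{L^4}^2\le C\|y\|^{1/2}\|\na y\|^{3/2}$ gives
\[
\frac12\frac d{dt}\|y\|^2\le C\|\na v\|^4\|y\|^2+\|\tilde f\|\|y\| .
\]
Since $\int_0^\infty\|\na v\|^4dt\le C_0$, we obtain
\[
\|y(t)\|\le C_0\Big(\|y(0)\|+\int_0^t\|\tilde f\|\,dt'\Big).
\]
First take $\tilde v\equiv v_0$, for which $\tilde f=Av_0+(v_0\cdot\na)v_0\in L^2(D)$. This gives $\|v(k)-v_0\|\le C_0k$ for $k>0$. Next take $\tilde v=v(\cdot+k)$ and $\tilde f=0$. This gives $\|\p_tv\|\le C_0$.

The equation and \eqref{bil} now yield $\|Av\|\le C_0+C_0\|Av\|^{1/2}$. Hence $\|Av\|\le C_0$, and $|v|\le C_0\sqrt\ell$ by \eqref{H2}. This proves (ii). \qed

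\section{Proof of Theorem \ref{thm:gap}}

Take $\delta=\sqrt\epsilon\le\delta_*$. The geometric constants of $D_\epsilon$ do not depend on $\epsilon$, so $\tau$ and $\E$ depend only on $M$. Since $h\le s^2$, we have $\kappa_\rho^2\le3\rho$. Fix $\rho\le\rho_*$ such that $3\rho(\E+1)\le c_*$.

Suppose that $T<T^*$ and
\begin{equation}\label{boot}
\delta\|\na v(t)\|\le1\qquad\text{for }0\le t\le T .
\end{equation}
Then $e_\rho(v)\le e(v)\le\E+1$ on $[0,T]$. If $T\ge\tau$, Proposition \ref{prop:key} applies with $\gamma=1$, and we can use Lemma \ref{lem:crit}. If $T<\tau$, we use \eqref{local}. In both cases
\[
\sup_{[0,T]}\|\na v\|^2+\int_0^T\|Av\|^2\,dt\le M_1^2,
\]
where $M_1\ge M$ depends only on $M$.

Choose $\epsilon_0$ so that $\sqrt{\epsilon_0}\le\min\{\delta_*,1/(2M_1)\}$. Then \eqref{boot} holds at $t=0$, and whenever it holds on $[0,T]$, it holds there with $1/2$ in place of $1$. By continuity it holds on $[0,T^*)$. Thus $T^*=\infty$, and \eqref{main-est} follows as before. Uniqueness is part of the local theory in Section \ref{sec:energy}. \qed

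\section{Proof of Corollary \ref{cor:spin}}

Constants in this section may depend on $\Lambda$ and $\zeta$. For $0<r<1/4$, the thickness $h$ is comparable to $r^2$, and $U_\theta=\Lambda r(1-|x_3|)/h$ is affine in $x_3$ in each gap. Direct differentiation gives
\[
|U|\le Cr,\qquad|\na U|+|\Delta U|\le C/r
\]
in this region. Since $r^{-1}$ is square integrable over the gaps, $\Delta U$ and $(U\cdot\na)U$ lie in $L^2(D_0)$. Moreover $\dv U=0$, $|U|\le C$ and $|\na U|\le C/\ell$ on $D_0$.

The field $u=v-U$ must solve \eqref{NS} with the force
\[
f[u]=\Delta U-(U\cdot\na)U-(U\cdot\na)u-(u\cdot\na)U .
\]
By \eqref{poin}, this is a bounded affine map from $\VV$ to $L^2$, so $\|f[u]\|\le C(1+\|\na u\|)$. The contraction argument of Section \ref{sec:energy} therefore gives a unique maximal strong solution $u$ on some interval $[0,T^*)$. If $T^*<\infty$, then $\|\na u\|$ is unbounded on this interval.

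Testing with $u$ gives
\[
\frac d{dt}\|u\|^2+\|\na u\|^2\le C(1+\|u\|^2).
\]
If $T^*$ were finite, $f[u]$ would thus lie in $L^2(D_0\times(0,T^*))$. Extend it by zero and apply Theorem \ref{thm:main} with this force. By uniqueness, $\|\na u\|$ is bounded on $[0,T^*)$, a contradiction. \qed

\end{document}
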